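\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\reach}{\xrightarrow{*}}
\newcommand{\Pre}{\mathrm{Pre}^*}
\newcommand{\Post}{\mathrm{Post}^*}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\conf}{\mathrm{conf}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\dir}{\mathrm{dir}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\down}{{\downarrow}}
\newcommand{\norm}[1]{\|#1\|}

\title{On Global Fairness in Petri Nets and the\\
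Verification of Queued-Transmission Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An infinite run is globally fair if it visits infinitely often every
configuration that remains reachable throughout the run. Angluin, Aspnes,
Eisenstat, and Ruppert used this notion to define their family of
population protocol models. Correctness was known to be decidable for all
these models except queued transmission, which Esparza, Jaax, Raskin, and
Weil-Kennedy left open in 2021. In that model a fair run need not enter a
bottom strongly connected component. We show that the problem is
decidable and Ackermann-complete. More generally, for an arbitrary Petri
net we decide whether some globally fair run from a semilinear set
satisfies an $\omega$-regular property of actions and visits a semilinear
set infinitely often. The proof adapts the non-reachability cores that
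Jan\v{c}ar and Leroux introduced for the home-space problem: we compute a
semilinear set that is reachable exactly when such a run exists. To this
end we show that runs drifting to infinity can be replaced by runs along
finitely many computable directions, and that for each direction we can
compute the configurations at which the drift can be undone.
\end{abstract}

\section{Introduction}

Liveness properties of a distributed system usually hold only under some
assumption on the scheduler. For a transition system $(Z,\to)$, one such
assumption can be stated without mentioning processes or actions. An
infinite run is \emph{globally fair} if every configuration that is
reachable from infinitely many of its positions occurs in it infinitely
often. The associated verification problem asks whether all globally fair
runs from a given set of configurations have a given property. We study
this problem for Petri nets.

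The question comes from population protocols~\cite{AADFP06}, in which
anonymous finite-state agents compute a predicate of their initial states
by converging to a common output. Angluin, Aspnes, Eisenstat, and
Ruppert~\cite{AAER07} classified such protocols by their communication
mechanism, using the above notion of fairness throughout. Besides two-way
interaction they considered immediate and delayed observation, and
immediate, delayed, and queued transmission. Queued transmission is the
most general of their message-passing models: messages wait in an
unordered pool, and an agent may refuse to receive them. Every protocol in
these models is a Petri net. The \emph{correctness problem} asks whether a
given protocol computes a given Presburger predicate.

For two-way protocols, Esparza, Ganty, Leroux, and Majumdar~\cite{EGLM17}
reduced correctness to the reachability problem for Petri nets, which is
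decidable~\cite{May84} and Ackermann-complete~\cite{LS19,CO21,Ler21}.
Their proof rests on two facts: every fair run enters a bottom strongly
connected component (SCC), and the union of the bottom SCCs is effectively
semilinear. Esparza, Jaax, Raskin, and Weil-Kennedy~\cite{EJRW21} then
examined the other models. They determined the complexity for the
observation models, and proved decidability for delayed transmission,
where fair runs still enter bottom SCCs. For queued transmission they
showed that correctness is at least as hard as reachability, and left
decidability open. They also pointed out that fairness in this model does
not capture the almost-sure behaviour of a random scheduler; our results
concern fairness only.

The obstacle is that a run can be fair because \emph{no} configuration
remains reachable along it. The existence of such a run is a statement of
the form ``there is a run from which each configuration eventually becomes
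unreachable''. Nesting non-reachability inside reachability in this way
easily leads to undecidability. Indeed, the problem is undecidable if
fairness is required for just one given configuration
(Proposition~\ref{prop:undec}). The classical notions of fairness for
actions also fall on both sides of the border: the existence of a strongly
fair run is undecidable~\cite{Car87}, and that of a weakly fair run is
decidable~\cite{Jan90} (see also~\cite{HRY91}).

Jan\v{c}ar and Leroux~\cite{JL24} overcame a similar nesting for the
\emph{home-space problem}, which asks whether a semilinear set $\vec{H}$
can be reached from every reachable configuration. They compute a
semilinear \emph{non-reachability core}, a set that cannot reach $\vec{H}$
and is reachable from every configuration that cannot reach $\vec{H}$.
Their theorem decides whether a protocol always \emph{can} stabilize to
the right output. For queued transmission this is weaker than correctness
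(Example~\ref{exa:qt}).

\emph{Our contribution.}
We prove that correctness of queued-transmission protocols is decidable
and Ackermann-complete. This follows from a theorem on arbitrary Petri
nets. Given a B\"uchi automaton over the actions and a semilinear set
$\vec{S}$, we compute a semilinear \emph{fairness core}, which is
reachable exactly when some fair run is accepted by the automaton and
visits $\vec{S}$ infinitely often. In particular, $\omega$-regular
properties of actions can be model checked under global fairness, from a
semilinear set of initial configurations.

From~\cite{JL24} we take the notion of a core, the idea of obtaining it by
complementing an upward closed set computed by the method of Valk and
Jantzen~\cite{VJ85}, and the device of working with the coefficient
vectors of a linear set. In~\cite{JL24} the upward closed set describes
where a token count can be decreased. Here it describes where an unbounded
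pile of tokens, growing in a given direction, can be reduced to a bounded
one. The two new steps are that finitely many computable directions
suffice, and that this set is computable for each direction.

\emph{Organization of the paper.}
Section~\ref{sec:general} explains the approach for general transition
systems. Section~\ref{sec:prelim} contains the definitions and the main
results, and Section~\ref{sec:hard} the lower bounds.
Section~\ref{sec:dec} derives decidability from a lemma on escaping runs,
which is proved in Sections~\ref{sec:escape} and~\ref{sec:drain}.
Section~\ref{sec:complexity} gives the upper bound, and
Section~\ref{sec:concl} some final remarks.

\section{A General Approach to Global Fairness}\label{sec:general}

Let $(Z,\to)$ be a transition system, with reachability relation $\reach$.
For $Y\subseteq Z$, the set $\Post(Y)$ consists of the states reachable
from $Y$, and $\Pre(Y)$ of the states from which $Y$ is reachable. An
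\emph{execution} is a finite path, and a \emph{run} is an infinite path.
The \emph{horizon} of a run $\rho=z_0\to z_1\to z_2\to\cdots$ is
\[
  \hor(\rho)=\bigcap_{i\in\N}\Post(z_i).
\]
The sets $\Post(z_i)$ decrease with $i$. Hence a state is in the horizon
if, and only if, it is reachable from $z_i$ for infinitely many $i$. The
run is \emph{fair} if each state of its horizon occurs in it infinitely
often. It is \emph{escaping} if its horizon is empty, and \emph{recurrent}
if it is fair and not escaping.

\begin{obs}\label{obs:prefix}
Every escaping run is fair. Adding or removing a finite prefix changes
neither the horizon of a run nor its fairness.
\end{obs}

\paragraph{Cores}
Suppose that we look for runs with a property that does not depend on
finite prefixes, and let $G$ be the set of states in which such a run
starts. Then $\Pre(G)=G$. In analogy with~\cite{JL24}, we call $C$ a
\emph{core} of $G$ if
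\[
  C\subseteq G\subseteq\Pre(C).
\]
In this case $G=\Pre(C)$, so the existence of a run with the property
becomes a reachability question. To show that $C$ is a core, it suffices
to check that a run with the property starts in each state of $C$, and
that each run with the property visits $C$. We will do this separately for
recurrent runs and for escaping runs.

\paragraph{Replacing an Escaping Run}
Recurrent runs can be described in terms of SCCs. An escaping run can be
irregular, but we are free to replace it by a regular sequence of states
that is reachable from it.

\begin{prop}\label{prop:replace}
Let $\rho$ be a run, and let $y_0,y_1,y_2,\dots$ be states.
\begin{enumerate}
\item If $\rho$ visits every $y_N$, and no state is reachable from $y_N$
for infinitely many $N$, then $\rho$ is escaping.
\item If $\rho$ is escaping, and each state of $\rho$ can reach $y_N$ for
all sufficiently large $N$, then no state is reachable from $y_N$ for
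infinitely many $N$.
\end{enumerate}
\end{prop}
\begin{proof}
In (1), a state of $\hor(\rho)$ would be reachable from every $y_N$. In
(2), a state reachable from $y_N$ for infinitely many $N$ would be
reachable from every state of $\rho$, and thus belong to $\hor(\rho)$.
\end{proof}

For Petri nets, the sequence will be a ray
$\vec{x},\vec{x}+\vec{v},\vec{x}+2\vec{v},\dots$

\section{Preliminaries, and Main Results}\label{sec:prelim}

\paragraph{Vectors}
Vectors are added and compared component-wise. We put
$\N_\omega=\N\cup\{\omega\}$, where $\omega$ exceeds all integers and
$\omega+c=\omega$ for $c\in\Z$. For $\vec{w}\in\N_\omega^d$, the
\emph{norm} $\norm{\vec{w}}$ is its largest finite entry (or $0$ if there
is none), and $\down\vec{w}=\{\vec{x}\in\N^d\mid\vec{x}\le\vec{w}\}$. By
$\vec{w}[K]$ we denote the result of replacing each $\omega$ in $\vec{w}$
with $K\in\N$. For $\vec{U}\subseteq\N^d$, the set $\min(\vec{U})$ of
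minimal elements is finite by Dickson's lemma.

\paragraph{Semilinear Sets}
A \emph{linear set} has the form
$\vec{b}+\N\vec{p}_1+\dots+\N\vec{p}_k$, with a basis $\vec{b}\in\N^d$ and
periods $\vec{p}_i\in\N^d$. A \emph{semilinear set} is a finite union of
linear sets, and is given by their bases and periods. These are exactly
the sets definable in Presburger arithmetic, and the translations take
elementary time~\cite{GS66,Opp78}.

\paragraph{Petri Nets}
A \emph{Petri net} of dimension $d$ is a finite set $A$ of \emph{actions}
$a=(\vec{a}_-,\vec{a}_+)\in\N^d\times\N^d$; by $\norm{A}$ we mean the
largest entry occurring in them. The \emph{effect} of $a$ is
$\Delta(a)=\vec{a}_+-\vec{a}_-$, and $\Delta$ is extended additively to
words. The \emph{configurations} are the vectors in $\N^d$, and there is a
step $\vec{x}\xrightarrow{a}\vec{x}+\Delta(a)$ whenever
$\vec{x}\ge\vec{a}_-$. The components are also called \emph{places}. We
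often use \emph{monotonicity}: if $\vec{x}\xrightarrow{\sigma}\vec{y}$ and
$\vec{z}\in\N^d$, then
$\vec{x}+\vec{z}\xrightarrow{\sigma}\vec{y}+\vec{z}$. Executions ending in
a deadlock can be treated as runs by adding the idle action
$(\vec{0},\vec{0})$.

\paragraph{Known Results}
Let $F_0(m)=m+1$ and $F_{k+1}(m)=F_k^{(m+1)}(m)$, where the superscript
denotes iteration, and let $F_\omega(m)=F_m(m)$. \emph{Ackermannian time}
means time $F_\omega(f(m))$ for a primitive-recursive $f$~\cite{Sch16}. We
use the following three results. In them $m\ge2$ is the size of the input
and $c$ is an absolute constant; the published bounds are sharper.

\begin{fact}[\cite{LS19}; see also {\cite[Sections 3 and 7.1]{JL24}}]\label{fact:reach}
Given a Petri net of dimension $d$ and semilinear sets $\vec{X},\vec{Y}$,
we can decide whether there is an execution from $\vec{X}$ to $\vec{Y}$,
and find one if it exists, in time $F_{c(d+1)}(m)$.
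\end{fact}

\begin{fact}[\cite{Ler22}]\label{fact:mutual}
Given a Petri net, we can construct in elementary time a Presburger
formula defining the relation
$\{(\vec{x},\vec{y})\mid\vec{x}\reach\vec{y}\reach\vec{x}\}$.
\end{fact}

\begin{fact}[{\cite[Section 7.4]{JL24}}]\label{fact:min}
Given a Petri net of dimension $d$ and a semilinear set
$P\subseteq\N^h\times\N^d\times\N^d$, we can compute the minimal elements
of
\[
  \{\vec{u}\in\N^h\mid \vec{x}\reach\vec{y}
  \text{ for some } \vec{x},\vec{y} \text{ with }
  (\vec{u},\vec{x},\vec{y})\in P\}
\]
in time $F_{c(d+h+1)}(m)$.
\end{fact}

\paragraph{The Fair-Run Problem}
A \emph{B\"uchi automaton} $\B$ over $A$ has a finite set $Q$ of states,
an initial state $q_0$, and transitions from $Q\times A\times Q$, some of
which are \emph{accepting}. It accepts an infinite word if the word labels
a path from $q_0$ with infinitely many accepting transitions. The
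\emph{trivial} automaton has one state and accepts all words. The
\emph{fair-run problem} is the following.
\begin{quote}
\emph{Instance:} a Petri net $A$ of dimension $d$, a B\"uchi automaton
$\B$ over $A$, and semilinear sets $\vec{X},\vec{S}\subseteq\N^d$.\\
\emph{Question:} is there a fair run of $A$ that starts in $\vec{X}$,
visits $\vec{S}$ infinitely often, and whose sequence of actions is
accepted by $\B$?
\end{quote}
With $\vec{S}=\N^d$, the complementary problem is model checking of
$\omega$-regular properties under fairness. With trivial $\B$, it asks
whether all fair runs eventually stay in the complement of $\vec{S}$.

The \emph{product} of $\B$ and $A$ has the configurations
$(q,\vec{x})\in Q\times\N^d$. It has a step
$(q,\vec{x})\to(q',\vec{x}')$ for each transition $(q,a,q')$ with
$\vec{x}\xrightarrow{a}\vec{x}'$, and the step is accepting if the
transition is. Representing $q$ by a unit vector, we view the product as a
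Petri net of dimension $d+|Q|$. A run of the product is \emph{successful}
if it has infinitely many accepting steps and visits $Q\times\vec{S}$
infinitely often. We call it fair, escaping, or recurrent if \emph{its
projection to $A$} is so. A \emph{fairness core} for $(A,\B,\vec{S})$ is a
core of the set of product configurations in which a fair successful run
starts.

\paragraph{Queued-Transmission Protocols}
A \emph{queued-transmission protocol}~\cite{AAER07} has finite sets of
agent states, messages, and input symbols. Each input symbol determines an
initial state, and each state has an output in $\{0,1\}$. A \emph{send
rule} $s\mapsto(\mu,s')$ moves an agent from $s$ to $s'$ and adds the
message $\mu$ to the pool. A \emph{receive rule} $(s,\mu)\mapsto s'$ moves
an agent from $s$ to $s'$ and removes $\mu$ from the pool. Every state has
a send rule, but a pair $(s,\mu)$ may have no receive rule. (We do not
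need the rules to be deterministic.) This is a Petri net with one place
for each state and for each message.

An \emph{input} is a multiset of at least two input symbols. Its
\emph{initial configuration} has one agent for each symbol, in the
corresponding state, and an empty pool. A run \emph{converges to}
$b\in\{0,1\}$ if from some point on all agents have output $b$. The
protocol \emph{computes} a predicate $\varphi$ if, for every input, all
fair runs from its initial configuration converge to the value of
$\varphi$ on that input. It is \emph{well-specified} if it computes some
predicate. The \emph{correctness problem} asks whether a given protocol
computes a given Presburger predicate.

\begin{exa}\label{exa:qt}
Let the agents start in a state $s_0$ with output $0$, and let $s_1,s_2$
have output $1$. The rules are
\[
 s_0\mapsto(\mu,s_1),\quad s_1\mapsto(\mu,s_0),\quad s_2\mapsto(\mu,s_2),
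 \quad (s_0,\mu)\mapsto s_2,\quad (s_1,\mu)\mapsto s_2 .
\]
From any configuration we can bring all agents to $s_2$, where they stay.
So the configurations with stable output $1$ form a home-space. Now
consider the run in which one agent sends forever and nothing else
happens. Each agent can receive at most one message, so this run is
escaping. It is thus fair, and it does not converge.

If we add the rule $(s_2,\mu)\mapsto s_2$, then the configuration with all
agents in $s_2$ and an empty pool is in the horizon of every run. All fair
runs now converge to $1$, although the nonconverging run still exists.
\end{exa}

\paragraph{Main Results}

\begin{thm}\label{thm:core}
Given $A$, $\B$, and $\vec{S}$, we can construct a semilinear fairness
core for $(A,\B,\vec{S})$, in Ackermannian time.
\end{thm}

\begin{thm}\label{thm:fair}
The fair-run problem is decidable and Ackermann-complete.
\end{thm}

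\begin{thm}\label{thm:qt}
The correctness problem for queued-transmission protocols is decidable and
Ackermann-complete. Whether such a protocol is well-specified is also
decidable in Ackermannian time.
\end{thm}

We first prove the lower bounds and the effectiveness claims. The running
times are analysed in Section~\ref{sec:complexity}.

\section{The Fair-Run Problem is Hard}\label{sec:hard}

The lower bound in Theorem~\ref{thm:qt} is known. It follows from the
reduction of reachability in~\cite{EJRW21}, combined with the
Ackermann-hardness of reachability~\cite{CO21,Ler21}. For
Theorem~\ref{thm:fair} there is a direct argument.

\begin{prop}\label{prop:hard}
Reachability reduces in polynomial time to the fair-run problem, even with
trivial $\B$ and singletons $\vec{X},\vec{S}$.
\end{prop}
\begin{proof}
Given $A,\vec{x},\vec{y}$, add a new place from which every action of $A$
takes a token and puts it back. Add also an action removing this token,
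and the idle action. Put $\vec{X}=\{(\vec{x},1)\}$ and
$\vec{S}=\{(\vec{y},0)\}$. The set $\vec{S}$ is reachable from $\vec{X}$
exactly when $\vec{x}\reach\vec{y}$ in $A$. A run that reaches
$(\vec{y},0)$ and idles there has the horizon $\{(\vec{y},0)\}$, so it is
fair.
\end{proof}

The next proposition shows that the fairness requirements of the
individual configurations cannot be handled one at a time. Call a run
$\rho$ \emph{fair for} $\vec{z}$ if $\vec{z}\notin\hor(\rho)$ or $\vec{z}$
occurs in $\rho$ infinitely often.

\begin{prop}\label{prop:undec}
Given a Petri net, configurations $\vec{x},\vec{z}$, and a semilinear set
$\vec{S}$, it is undecidable whether some run from $\vec{x}$ is fair for
$\vec{z}$ and visits $\vec{S}$ infinitely often.
\end{prop}
\begin{proof}
Let $\vec{R}_1,\vec{R}_2$ be the reachability sets of nets $A_1,A_2$ of
the same dimension, from configurations $\vec{x}_1,\vec{x}_2$. The
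inclusion $\vec{R}_1\subseteq\vec{R}_2$ is undecidable~\cite{Hac76}. We
build a net with three phases, recorded by a token in one of three new
places. In phase~1 it performs the actions of $A_1$, in phase~2 it idles,
and in phase~3 it performs the reversed actions of $A_2$. It can pass from
a phase to the next one at any time. Let $\vec{x}$ be $\vec{x}_1$ in
phase~1, let $\vec{z}$ be $\vec{x}_2$ in phase~3, and let $\vec{S}$
consist of all configurations in phase~2.

The runs from $\vec{x}$ that visit $\vec{S}$ infinitely often are those
that eventually idle in phase~2, at an arbitrary $\vec{y}\in\vec{R}_1$.
Such a run never visits $\vec{z}$, and $\vec{z}$ is in its horizon exactly
when $\vec{y}\in\vec{R}_2$. So one of these runs is fair for $\vec{z}$ if,
and only if, $\vec{R}_1\not\subseteq\vec{R}_2$.
\end{proof}

\section{Decidability via Semilinear Fairness Cores}\label{sec:dec}

We fix $A$, $\B$, and $\vec{S}$. Recurrent runs are handled by mutual
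reachability, as in~\cite{EGLM17}. The only adjustment is that an SCC of
the product need not be bottom when its projection is.

\begin{lem}\label{lem:recurrent}
We can construct in elementary time a semilinear set
$\vec{R}\subseteq Q\times\N^d$ such that a fair successful run starts in
each element of $\vec{R}$, and each recurrent successful run visits
$\vec{R}$.
\end{lem}
\begin{proof}
Let $\vec{R}$ consist of the product configurations whose SCC $Y$
satisfies the following conditions, where $\pi$ is the projection to
$\N^d$:
\begin{enumerate}
\item some accepting step has both ends in $Y$;
\item $\pi(Y)$ intersects $\vec{S}$;
\item $\pi(Y)$ is closed under the steps of $A$.
\end{enumerate}
By Fact~\ref{fact:mutual}, applied to the product, we can write these
conditions in Presburger arithmetic.

Let $Y$ satisfy (1)--(3). Since $Y$ is countable and strongly connected,
from each of its elements there is a run within $Y$ that visits every
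element of $Y$, and takes the step from (1), infinitely often. This run is
successful. By (3) the horizon of its projection is included in $\pi(Y)$,
so the run is fair.

Conversely, consider a recurrent successful run, and let $\vec{y}$ be in
the horizon of its projection. By fairness some pair $(q,\vec{y})$ occurs
infinitely often. Hence a suffix of the run stays in the SCC $Y$ of
$(q,\vec{y})$, which gives (1) and (2). A successor in $A$ of an element
of $\pi(Y)$ is reachable from $\vec{y}$, so it is in the horizon. By
fairness it occurs in the projection of the suffix, and thus belongs to
$\pi(Y)$. This gives (3).
\end{proof}

The main work lies in the corresponding statement for escaping runs, which
we prove in Section~\ref{sec:escape}.

\begin{lem}\label{lem:escape}
Given $q\in Q$ and a linear set $\vec{L}\subseteq\vec{S}$, we can
construct a semilinear set $\vec{E}_{q,\vec{L}}\subseteq\{q\}\times\vec{L}$
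such that
\begin{enumerate}
\item an escaping successful run starts in each element of
$\vec{E}_{q,\vec{L}}$, and
\item each escaping successful run that visits $\{q\}\times\vec{L}$
infinitely often visits $\vec{E}_{q,\vec{L}}$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorems~\ref{thm:core}--\ref{thm:qt}, except for
the time bounds]
Let $\vec{C}$ be the union of $\vec{R}$ and of the sets
$\vec{E}_{q,\vec{L}}$, for all $q\in Q$ and all linear sets $\vec{L}$ in
the presentation of $\vec{S}$. A fair successful run starts in each
element of $\vec{C}$. Every fair successful run is recurrent or escaping,
and visits some $\{q\}\times\vec{L}$ infinitely often; hence it visits
$\vec{C}$. So $\vec{C}$ is a fairness core. The fair-run problem has a
positive answer exactly when $\vec{C}$ is reachable from
$\{q_0\}\times\vec{X}$, which is decidable by Fact~\ref{fact:reach}.

Now let $A$ be a queued-transmission protocol. For $b\in\{0,1\}$, let
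$\vec{S}_b$ be the semilinear set of configurations in which some agent
has output $1-b$. Let $\vec{C}_b$ be a fairness core for $A$, the trivial
automaton, and $\vec{S}_b$. A run fails to converge to $b$ exactly when it
visits $\vec{S}_b$ infinitely often. Therefore all fair runs from
$\vec{x}$ converge to $b$ if, and only if, $\vec{x}$ cannot reach
$\vec{C}_b$.

Given $\varphi$, the initial configurations of the inputs with value $b$
form a semilinear set $\vec{X}_b$. The protocol computes $\varphi$ exactly
when $\vec{C}_b$ is unreachable from $\vec{X}_b$ for both values of $b$.
It fails to be well-specified exactly when some initial configuration can
reach both $\vec{C}_0$ and $\vec{C}_1$. This is a reachability question
for two disjoint copies of $A$, from the semilinear set
$\{(\vec{x},\vec{x})\mid\vec{x}\text{ is initial}\}$ to
$\vec{C}_0\times\vec{C}_1$.
\end{proof}

\section{An Effective Core for Escaping Runs}\label{sec:escape}

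For $\vec{v}\in\N^d$, we say that $\vec{x}$ \emph{drains} $\vec{v}$ if it
belongs to the set
\[
 \vec{D}_{\vec{v}}=\{\vec{x}\in\N^d\mid \text{there is }\vec{y}
 \text{ such that }\vec{x}+N\vec{v}\reach\vec{y}
 \text{ in $A$ for infinitely many }N\}.
\]
Note that $\vec{D}_{\vec{0}}=\N^d$. By monotonicity $\vec{D}_{\vec{v}}$ is
upward closed: if $\vec{y}$ serves for $\vec{x}$, then $\vec{y}+\vec{z}$
serves for $\vec{x}+\vec{z}$. In Section~\ref{sec:drain} we prove the
following lemma.

\begin{lem}\label{lem:drain}
Given $A$ and $\vec{v}$, we can compute $\min(\vec{D}_{\vec{v}})$.
\end{lem}

This lemma deals with one direction $\vec{v}$ at a time, whereas a run can
drift in infinitely many directions. We first show how to select finitely
many of them.

\subsection{A Finite Set of Lassos}\label{sec:lassos}

We fix $q\in Q$ and
$\vec{L}=\vec{b}+\N\vec{p}_1+\dots+\N\vec{p}_k$. For $\vec{u}\in\N^k$ we
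put
\[
 \per(\vec{u})=\textstyle\sum_{i=1}^k\vec{u}(i)\,\vec{p}_i
 \qquad\text{and}\qquad
 \conf(\vec{u})=\vec{b}+\per(\vec{u}).
\]
A pair $(\vec{u},\vec{e})\in\N^k\times\N^k$ is a \emph{lasso}, with the
\emph{gain} $\vec{e}$, if the product has an execution from
$(q,\conf(\vec{u}))$ to $(q,\conf(\vec{u}+\vec{e}))$ containing an
accepting step. Monotonicity gives the next observation.

\begin{obs}\label{obs:lasso}
If $(\vec{u},\vec{e})$ is a lasso and $\vec{u}\le\vec{u}'$, then
$(\vec{u}',\vec{e})$ is a lasso.
\end{obs}

For a set $\Gamma$ of lassos, let $\spn(\Gamma)$ be the subspace of $\Q^k$
spanned by their gains, and let
$\Gamma(\vec{u})=\{(\vec{m},\vec{e})\in\Gamma\mid\vec{m}\le\vec{u}\}$.

\begin{prop}\label{prop:lassos}
We can compute a finite set $\Lambda$ of lassos such that
$\vec{e}\in\spn(\Lambda(\vec{u}))$ for every lasso $(\vec{u},\vec{e})$.
\end{prop}
\begin{proof}
For a subspace $V\subseteq\Q^k$, let $M(V)$ be the set of minimal elements
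among the lassos with gain outside $V$. This set is computable by
Fact~\ref{fact:min}. Indeed, extend the product by a place counting
accepting steps. Let $P$ relate $(\vec{u},\vec{e})$, where
$\vec{e}\notin V$, to the source $(q,\conf(\vec{u}),0)$ and the targets
$(q,\conf(\vec{u}+\vec{e}),t)$ with $t\ge1$. Since $V$ is defined by linear
equations, $P$ is effectively semilinear.

We put $\Lambda_0=\emptyset$,
\[
 \Lambda_{j+1}=\Lambda_j\cup\bigcup_{\Gamma\subseteq\Lambda_j}M(\spn(\Gamma)),
\]
and $\Lambda=\Lambda_k$. Consider a lasso $(\vec{u},\vec{e})$ and the
spaces $V_j=\spn(\Lambda_j(\vec{u}))$, which increase with $j$. If
$\vec{e}\notin V_j$, then $M(V_j)$ contains a lasso
$(\vec{m},\vec{e}')\le(\vec{u},\vec{e})$. This lasso belongs to
$\Lambda_{j+1}(\vec{u})$ and $\vec{e}'\notin V_j$, so
$\dim V_{j+1}>\dim V_j$. Thus $\vec{e}\notin V_k$ would imply
$\dim V_k\ge k$, that is $V_k=\Q^k$, a contradiction.
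\end{proof}

\subsection{Proof of Lemma~\ref{lem:escape}}\label{sec:proofescape}

To each $\vec{u}\in\N^k$ we assign the direction obtained by performing
each lasso of $\Lambda(\vec{u})$ once:
\[
 \dir(\vec{u})=\sum_{(\vec{m},\vec{e})\in\Lambda(\vec{u})}\per(\vec{e}).
\]
We show that the lemma holds for
\[
 \vec{E}_{q,\vec{L}}=\{(q,\conf(\vec{u}))\mid \vec{u}\in\N^k,\
 \conf(\vec{u})\notin\vec{D}_{\dir(\vec{u})}\}.
\]

\emph{Effectiveness.}
For each $\Gamma\subseteq\Lambda$, the condition $\Lambda(\vec{u})=\Gamma$
is a Presburger condition on $\vec{u}$, and it determines $\dir(\vec{u})$.
By Lemma~\ref{lem:drain} we can compute the finitely many upward closed
sets $\vec{D}_{\dir(\vec{u})}$. This yields a Presburger formula for
$\vec{E}_{q,\vec{L}}$.

\emph{Claim (1).}
Let $\vec{x}=\conf(\vec{u})$ and $\vec{v}=\dir(\vec{u})$, with
$\vec{x}\notin\vec{D}_{\vec{v}}$. Then $\vec{v}\neq\vec{0}$, so
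$\Lambda(\vec{u})$ is nonempty. By Observation~\ref{obs:lasso} we can
start in $(q,\vec{x})$ and perform the lassos of $\Lambda(\vec{u})$
cyclically forever. This run is successful, and it visits
$(q,\vec{x}+N\vec{v})$ for every $N$. It is escaping by
Proposition~\ref{prop:replace}(1).

\emph{Claim (2).}
Let $\rho$ be an escaping successful run that visits $\{q\}\times\vec{L}$
infinitely often. Write the configurations at these visits as
$(q,\conf(\vec{u}_1)),(q,\conf(\vec{u}_2)),\dots$ By passing to infinite
subsequences, we ensure the following conditions one after another.
\begin{enumerate}
\item[(a)] $\vec{u}_1\le\vec{u}_2\le\cdots$, and $\rho$ takes an accepting
step between any two of the chosen visits. This is possible by Dickson's
lemma and since $\rho$ is successful.
\item[(b)] All the sets $\Lambda(\vec{u}_j)$ are equal to one set
$\Gamma=\{(\vec{m}_1,\vec{e}_1),\dots,(\vec{m}_r,\vec{e}_r)\}$. This is
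possible since $\Lambda$ is finite.
\item[(c)] All the differences $\vec{u}_j-\vec{u}_1$ belong to the group
$H=\Z\vec{e}_1+\dots+\Z\vec{e}_r$.
\end{enumerate}
To obtain (c), note that $(\vec{u}_1,\vec{u}_j-\vec{u}_1)$ is a lasso for
each $j\ge2$, by (a). By Proposition~\ref{prop:lassos} and (b), its gain
lies in $\spn(\Gamma)\cap\Z^k$. The subgroup $H$ has the same rank as this
group, and thus has finite index in it. So infinitely many $\vec{u}_j$ are
congruent modulo $H$, and we keep only those.

Put $\vec{x}=\conf(\vec{u}_1)$ and $\vec{v}=\dir(\vec{u}_1)$. Fix $j$, and
write $\vec{u}_j=\vec{u}_1+\sum_{i}c_i\vec{e}_i$ with $c_i\in\Z$. Let
$N\in\N$ be at least as large as every $c_i$. By
Observation~\ref{obs:lasso} we can start in $(q,\conf(\vec{u}_j))$ and
perform the $i$th lasso of $\Gamma$ exactly $N-c_i$ times, for each $i$.
In $A$ this gives
\[
 \conf(\vec{u}_j)\reach
 \conf\Big(\vec{u}_j+\sum_i(N-c_i)\vec{e}_i\Big)
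 =\conf\Big(\vec{u}_1+N\sum_i\vec{e}_i\Big)=\vec{x}+N\vec{v}.
\]
Every configuration on the projection of $\rho$ can reach some
$\conf(\vec{u}_j)$, and hence can reach $\vec{x}+N\vec{v}$ for all
sufficiently large $N$. By Proposition~\ref{prop:replace}(2) we have
$\vec{x}\notin\vec{D}_{\vec{v}}$. So the configuration $(q,\vec{x})$ of
$\rho$ belongs to $\vec{E}_{q,\vec{L}}$. \qed

\begin{rem}
Compensating for integer coefficients by a large multiple of a sum of
cycles is a familiar step in decidability proofs for
reachability~\cite{May84,Kos82}. Here it explains why the spans of the
gains suffice, so that we never need the cones that they generate.
\end{rem}

\section{Draining a Direction}\label{sec:drain}

It remains to prove Lemma~\ref{lem:drain}. The next example shows that it
is not enough to ask whether $-\vec{v}$ is the effect of some multiset of
executable actions.

\begin{exa}
Consider the following actions, written as rewriting rules on multisets of
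places:
\[
 r\to r+a,\quad r\to p,\quad p+2a\to p+b,\quad p\to p',\quad
 p'+b\to p'+a,\quad p'\to p+g .
\]
The third and the fifth action together remove one token from $a$ and
change nothing else. Yet during one stay of the control token in $p$, the
number of tokens in $a$ and $b$ can at best be halved, and each return to
$p$ leaves a permanent token in $g$. The least number of tokens in a
configuration reachable from $r+Na$ is therefore of order $\log N$. So $r$
does not drain $a$, and the run repeating the first action is escaping.
\end{exa}

\subsection{Computing Minimal Elements}

We use the method of Valk and Jantzen~\cite{VJ85}, with a bound of the
kind derived in~\cite{YC09} and~\cite{JL24}. A \emph{search algorithm} for
$\vec{U}\subseteq\N^d$ takes $\vec{w}\in\N_\omega^d$, and either returns
an element of $\vec{U}\cap\down\vec{w}$ or reports that there is none.

\begin{lem}\label{lem:vj}
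Given a search algorithm for $\vec{U}\subseteq\N^d$, we can compute
$\min(\vec{U})$. If $g$ is monotone, $g(t)\ge t$ for all $t$, and the
vector returned for $\vec{w}$ always has norm at most $g(\norm{\vec{w}})$,
then the elements of $\min(\vec{U})$ have norm at most $g^{(d+1)}(0)$.
\end{lem}
\begin{proof}
Let $\vec{m}\in\min(\vec{U})$. Suppose that we have a set $I$ of $j$
components on which $\vec{m}$ is at most $g^{(j)}(0)$; initially $j=0$.
Let $\vec{w}$ agree with $\vec{m}$ on $I$ and be $\omega$ elsewhere. The
algorithm returns some $\vec{y}\in\vec{U}\cap\down\vec{w}$ of norm at most
$g^{(j+1)}(0)$. If $\vec{y}\le\vec{m}$, then $\vec{y}=\vec{m}$ and we are
done. Otherwise $\vec{m}(i)<\vec{y}(i)$ for some $i\notin I$, and we add
$i$ to $I$. This can happen at most $d$ times, which proves the bound.

A suitable $g$ is computable, since only finitely many $\vec{w}$ have a
given norm. Then $\min(\vec{U})$ consists of the minimal vectors
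$\vec{w}\in\N^d$ within the bound for which the search succeeds.
\end{proof}

So we need a search algorithm for $\vec{D}_{\vec{v}}$.

\subsection{Karp--Miller Graphs}

We recall the construction of Karp and Miller~\cite{KM69}, in a form that
records how many tokens are needed to follow an edge.

\begin{prop}\label{prop:km}
Given $A$ and $\vec{w}_0\in\N_\omega^d$, we can compute a number
$\kappa\ge1$ and a finite graph whose edges are labelled by actions and
whose nodes $s$ have labels $\ell_s\in\N_\omega^d$. It has a root labelled
$\vec{w}_0$, and satisfies the following conditions.
\begin{enumerate}
\item[(K1)] A node $s$ has exactly one outgoing $a$-edge if
$\ell_s\ge\vec{a}_-$, and none otherwise.
\item[(K2)] For an $a$-edge from $s$ to $s'$, the label $\ell_{s'}$ arises
from $\ell_s+\Delta(a)$ by changing some entries, possibly none, to
$\omega$.
\item[(K3)] For an edge from $s$ to $s'$ and $K\ge1$, we have
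$\ell_s[\kappa K]\reach\vec{z}$ for some $\vec{z}\ge\ell_{s'}[K]$.
\end{enumerate}
\end{prop}
\begin{proof}
We grow a tree with back edges; a node counts as its own ancestor. For a
node $s$ and an action $a$ with $\ell_s\ge\vec{a}_-$, let
$\vec{t}=\ell_s+\Delta(a)$.
\begin{itemize}
\item If an ancestor of $s$ has the label $\vec{t}$, the $a$-edge leads to
that ancestor.
\item Otherwise, if an ancestor $\hat s$ has a label
$\ell_{\hat s}\le\vec{t}$ with the same $\omega$-components as $\vec{t}$,
we choose one such $\hat s$. The edge leads to a new child, labelled by
$\vec{t}$ with $\omega$ wherever $\vec{t}$ exceeds $\ell_{\hat s}$.
\item Otherwise the edge leads to a new child labelled $\vec{t}$.
\end{itemize}
A branch consists of at most $d+1$ segments with fixed
$\omega$-components, and within a segment no label is less than or equal
to a later one. So the tree is finite, by the lemmas of Dickson and
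K\"onig. Conditions (K1) and (K2) hold by construction.

Let $h$ be the number of nodes, and put $\kappa=1+(1+h)\norm{A}$. In the
first and the third case, (K3) is witnessed by the action $a$. In the
second case, let $\sigma$ be the word on the branch from $\hat s$ to $s$,
followed by $a$. On the finite components of $\vec{t}$, the word $\sigma$
leads from $\ell_{\hat s}$ to $\vec{t}\ge\ell_{\hat s}$, so it can be
repeated. The word $a\sigma^K$ has length at most $(1+h)K$, so it can also
be executed on the $\omega$-components of $\ell_s$, starting with
$\kappa K$ tokens in each and leaving at least $K$. Hence it witnesses
(K3).
\end{proof}

By (K1) and (K2), every execution from a configuration in
$\down\vec{w}_0$ is read along a unique path from the root. Along a closed
walk the $\omega$-components do not change, by (K2). Hence the word
$\theta$ of a closed walk at $s$ is executable from $\ell_s[K]$ whenever
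$K\ge|\theta|\cdot\norm{A}$. We identify closed walks with their words.

\subsection{Draining Schemes}

We fix $\vec{v}\in\N^d$ and $\vec{w}\in\N_\omega^d$. Let $\vec{w}_0$ arise
from $\vec{w}$ by putting $\omega$ in all components where $\vec{v}$ is
positive, and consider the graph of Proposition~\ref{prop:km} for
$\vec{w}_0$. A \emph{draining scheme} consists of a number $n\ge1$, a path
$s_0,s_1,\dots,s_l$ from the root, and a possibly empty closed walk
$\theta_j$ at each $s_j$, such that the vectors
\[
 \vec{r}_0=n\vec{v},\qquad
 \vec{r}_{j+1}=\vec{r}_j+\Delta(\theta_j)\quad(0\le j\le l)
\]
are nonnegative and $\vec{r}_{l+1}=\vec{0}$. The effect of the path itself
is ignored. It will contribute a bounded number of tokens, however often
the closed walks are repeated.

\begin{prop}\label{prop:scheme}
The set $\vec{D}_{\vec{v}}\cap\down\vec{w}$ is nonempty if, and only if,
there is a draining scheme. Given a scheme, and $K\ge1$ with
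$K\ge|\theta_j|\cdot\norm{A}$ for all $j$, the vector
$\vec{w}[\kappa^lK]$ belongs to this set.
\end{prop}
\begin{proof}
Consider a scheme and such a number $K$. Put $K_0=\kappa^lK$ and
$\vec{z}_0=\vec{w}_0[K_0]$. By (K3) and monotonicity there is an execution
$\vec{z}_0\reach\vec{z}_1\reach\cdots\reach\vec{z}_l$ with
$\vec{z}_j\ge\ell_{s_j}[\kappa^{l-j}K]$. In particular $\theta_j$ is
executable from every configuration above $\vec{z}_j$. For $0\le t<M$ we
thus have
\[
 \vec{z}_j+(M-t)\vec{r}_j+t\,\vec{r}_{j+1}
 \xrightarrow{\theta_j}
 \vec{z}_j+(M-t-1)\vec{r}_j+(t+1)\vec{r}_{j+1}.
\]
Hence $\vec{z}_j+M\vec{r}_j\reach\vec{z}_j+M\vec{r}_{j+1}$, and for $j<l$
we can continue to $\vec{z}_{j+1}+M\vec{r}_{j+1}$. Altogether
$\vec{z}_0+Mn\vec{v}\reach\vec{z}_l$ for every $M\in\N$.

Let $\vec{x}=\vec{w}[K_0]$. By the choice of $\vec{w}_0$, the vector
$\vec{z}=\vec{x}+K_0\vec{v}-\vec{z}_0$ is nonnegative. So
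$\vec{x}+(K_0+Mn)\vec{v}\reach\vec{z}_l+\vec{z}$ for every $M$, which
shows that $\vec{x}\in\vec{D}_{\vec{v}}$.

For the converse we use the embedding of executions due to
Jan\v{c}ar~\cite{Jan90} and Leroux~\cite{Ler11}. Let
$\vec{x}\in\down\vec{w}$, and suppose that for infinitely many $N$ there
is an execution $\rho_N$ from $\vec{x}+N\vec{v}$ to a fixed $\vec{y}$.
Each $\rho_N$ starts in $\down\vec{w}_0$, so it is read along a path from
the root. We keep infinitely many $N$ for which these paths end in the
same node.

We encode an execution
$\vec{c}_0\xrightarrow{a_1}\cdots\xrightarrow{a_l}\vec{c}_l$ with the path
$s_0,\dots,s_l$ by the word
\[
 (s_0,a_1,\vec{c}_0)\,(s_1,a_2,\vec{c}_1)\cdots
 (s_{l-1},a_l,\vec{c}_{l-1}).
\]
Letters are compared by equality on the first two entries and by $\le$ on
the third. By the lemmas of Dickson and Higman, there are $N<N'$ such that
the word of $\rho_N$ embeds in the word of $\rho_{N'}$. Let the displayed
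word be that of $\rho_N$. The action sequence of $\rho_{N'}$ then factors
as $\theta_0a_1\theta_1\cdots a_l\theta_l$, where the indicated occurrence
of $a_j$ is read at the node $s_{j-1}$ and is performed from a
configuration above $\vec{c}_{j-1}$. By (K1) this occurrence leads to
$s_j$. The two paths have the same first and last node, so every
$\theta_j$ is a closed walk at $s_j$.

Put $n=N'-N$. Then $\vec{r}_{j+1}$ is the configuration of $\rho_{N'}$ at
the end of $\theta_j$, minus $\vec{c}_j$. For $j<l$ this is nonnegative by
the embedding, and for $j=l$ it is $\vec{y}-\vec{y}=\vec{0}$. We have
found a draining scheme.
\end{proof}

\begin{prop}\label{prop:findscheme}
The existence of a draining scheme reduces to reachability in a Petri net
of dimension $d+2$. From a witnessing execution we can compute the numbers
$l$ and $|\theta_j|$ of some scheme.
\end{prop}
\begin{proof}
For each node $s$, the set
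\[
 T_s=\{(\vec{r},\vec{r}',|\theta|)\in\N^d\times\N^d\times\N\mid
 \theta\text{ is a closed walk at }s,\ \vec{r}'=\vec{r}+\Delta(\theta)\}
\]
is effectively semilinear, by Parikh's theorem. We build a net of
dimension $d$ with finite control. Its control states are a state
$\mathit{init}$, the nodes of the graph, and one state for each linear set
in the presentation of each $T_s$. It has the following moves.
\begin{itemize}
\item The action $(\vec{0},\vec{v})$ leads from $\mathit{init}$ to
$\mathit{init}$, and from $\mathit{init}$ to the root.
\item For each edge from $s$ to $s'$, the action $(\vec{0},\vec{0})$ leads
from $s$ to $s'$.
\item Let $g$ be the state of a linear set of $T_s$, with the basis
$(\vec{f}_0,\vec{f}'_0,\lambda_0)$ and the periods
$(\vec{f}_i,\vec{f}'_i,\lambda_i)$, $i\ge1$. The action
$(\vec{f}_0,\vec{0})$ leads from $s$ to $g$, each action
$(\vec{f}_i,\vec{f}'_i)$ with $i\ge1$ is a loop at $g$, and
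$(\vec{0},\vec{f}'_0)$ leads from $g$ back to $s$.
\end{itemize}
Consider a passage from $(s,\vec{r})$ through $g$ to $(s,\vec{r}')$ that
uses the $i$th loop $n_i$ times. Then
\[
 \vec{r}'-\vec{r}=\vec{f}'_0-\vec{f}_0+\sum_{i\ge1}n_i(\vec{f}'_i-\vec{f}_i).
\]
By the definition of $T_s$, this is the effect of a closed walk at $s$ of
length $\lambda_0+\sum_i n_i\lambda_i$.

Conversely, let $(\vec{r},\vec{r}',\lambda)$ be the element of this linear
set with the coefficients $n_i$. Then
$\vec{r}=\vec{f}_0+\sum_in_i\vec{f}_i$ contains all the tokens that the
corresponding passage consumes. So the passage can be executed from
$(s,\vec{r})$, and it ends in $(s,\vec{r}')$.

Consecutive closed walks at one node can be concatenated. It follows that
a draining scheme exists exactly when $(\mathit{init},\vec{0})$ can reach
$(s,\vec{0})$ for some node $s$, and that an execution yields the required
numbers. Finally, number the control states $0,\dots,h$ and represent the
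state $i$ by $(i,h-i)$ in two new places. These vectors are pairwise
incomparable, so we obtain an equivalent Petri net of dimension $d+2$.
\end{proof}

Propositions~\ref{prop:scheme} and~\ref{prop:findscheme} give a search
algorithm for $\vec{D}_{\vec{v}}$. With Lemma~\ref{lem:vj}, this proves
Lemma~\ref{lem:drain}, and hence all our decidability claims.

\section{Complexity of the Fair-Run Problem}\label{sec:complexity}

Let $n\ge2$ be the size of the instance $A,\B,\vec{X},\vec{S}$. The nets
constructed above can be very large, but their \emph{dimensions} are
linear in $n$. We use this to bound the running time.

Call a procedure \emph{tame} if on inputs of size at most $m$, where
$m\ge n$, it takes time at most $F_{p(n)}(m)$, for a polynomial $p$
independent of the instance. Elementary-time procedures are tame. So are
the procedures of Facts~\ref{fact:reach} and~\ref{fact:min} when the
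dimensions are linear in $n$. Since $F_k^{(m+1)}(m)=F_{k+1}(m)$, tameness
is preserved by composition, by iterating a procedure at most $n+1$ times,
and by running a procedure on each member of a list computed by a tame
procedure. We now go through the construction.

\begin{enumerate}
\item The set $\vec{R}$ is constructed in elementary time.

\item The set $\Lambda$ is constructed in $k\le n$ rounds. A round applies
Fact~\ref{fact:min}, in dimension $d+|Q|+1$ and with $h=2k$, once for each
subset of the previous result. So the construction is tame.

\item In Proposition~\ref{prop:km}, a segment of a branch is a sequence in
dimension at most $d$ with no increasing pair, whose entries grow by at
most $\norm{A}$ in each step. Such a sequence has length at most
$F_{O(d)}(m)$ if $A$ and its first vector have size at most
$m$~\cite{FFSS11}. We iterate this bound for the at most $d+1$ segments.
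The graph is at most exponentially larger than its height, so its
construction is tame.

\item The net in Proposition~\ref{prop:findscheme} is obtained from the
graph in elementary time, and has dimension $d+2$. So the search algorithm
for $\vec{D}_{\vec{v}}$ is tame. In Lemma~\ref{lem:vj} we iterate the
resulting bound $d+1$ times, and then search below each vector within the
final bound. Hence the computation of $\min(\vec{D}_{\vec{v}})$ is tame.

\item The core $\vec{C}$ is obtained in elementary time from $\vec{R}$,
the sets $\Lambda$, and the sets $\min(\vec{D}_{\vec{v}})$, where there is
one vector $\vec{v}$ for each subset of each $\Lambda$.

\item The reachability questions at the end of Section~\ref{sec:dec}
concern nets of dimension linear in $n$, so they are solved by a tame
procedure.
\end{enumerate}

The total time is thus at most $F_{p(n)}(n)\le F_\omega(p(n)+n)$ for some
polynomial $p$. For Theorem~\ref{thm:qt} we first translate $\varphi$ into
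the sets $\vec{X}_0,\vec{X}_1$, which takes elementary time. Together with
Section~\ref{sec:hard}, this completes the proofs of
Theorems~\ref{thm:core}, \ref{thm:fair}, and~\ref{thm:qt}.

\section{Concluding Remarks}\label{sec:concl}

The first paper on population protocols~\cite{AADFP06} uses a weaker
notion of fairness: if $\vec{x}$ occurs infinitely often and
$\vec{x}\to\vec{y}$, then $\vec{y}$ occurs infinitely often. Our upper
bounds hold for this notion too. If some configuration occurs infinitely
often in a run, then its reachability set is the horizon, and the two
notions agree. All other runs are fair in the weaker sense. To cover them,
replace the condition $\conf(\vec{u})\notin\vec{D}_{\dir(\vec{u})}$ in the
definition of $\vec{E}_{q,\vec{L}}$ by $\dir(\vec{u})\neq\vec{0}$. The run
built for Claim~(1) in Section~\ref{sec:proofescape} then visits each
configuration finitely often. In Claim~(2), $\vec{v}=\vec{0}$ would force
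$\per(\vec{e}_i)=\vec{0}$ for all $i$, so by (c) all the configurations
$\conf(\vec{u}_j)$ would be equal.

A well-specified queued-transmission protocol computes a Presburger
predicate~\cite{AAER07}. By Theorem~\ref{thm:qt} we can find this
predicate, by testing all formulas in turn. This argument gives no bound
on the size of the formula.

Our specifications contain one semilinear set to be visited infinitely
often. Lemma~\ref{lem:recurrent} extends at once to several such sets, but
Section~\ref{sec:lassos} does not, since pumping the periods of one linear
set can destroy the visits to another. We do not know whether the fair-run
problem remains decidable in this generality.

\end{document}
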